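\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb P}
\newcommand{\tame}{\rightsquigarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Cycl}{Cycl}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\Circ}{Circ}
\DeclareMathOperator{\Sep}{Sep}

\title[Reducts of the random ordered poset]{Reducts of the random ordered poset\\ and of its expansions by constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random partial order is known to have five reducts up to first-order interdefinability. We show that its expansion by a generic linear extension has exactly thirteen. We also show that the number of reducts remains finite when any finite number of constants and of generic unary predicates is added, so that Thomas' conjecture holds for all these expansions. The same method proves the conjecture for the random graph, and for other random binary structures, with any finite number of constants. Instead of listing the closed groups in question, we place every finite set inside one fixed infinite context, and show that a group is determined by a finite amount of information about what it does to this context and to two further points.
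\end{abstract}

\maketitle

\section{Reducts of ordered and pointed structures}

An \emph{ordered poset} is a structure $(A;\leq,\prec)$ in which $\prec$ is a strict linear order extending the strict part $<$ of the partial order $\leq$. The finite ordered posets have a Fra\"{\i}ss\'e limit $\P^+=(P;\leq,\prec)$, the \emph{random ordered poset}. Here $\P=(P;\leq)$ is the random partial order, and $(P;\prec)$ is isomorphic to the order of the rationals. A \emph{reduct} of a structure is a relational structure on the same domain whose relations are first-order definable in it without parameters. We always count reducts up to first-order interdefinability.

Pach, Pinsker, Pluh\'ar, Pongr\'acz and Szab\'o~\cite{PPPPS} proved that $\P$ has five reducts. In their proof, $\P^+$ and its expansions by constants are auxiliary structures which provide the Ramsey property. We take these richer structures as the object of study. We determine the reducts of $\P^+$, of which there are thirteen, and we prove that every expansion of $\P^+$ by finitely many constants and generic unary predicates has finitely many reducts.

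Both results are instances of the conjecture of Thomas~\cite{Thomas} that a countable homogeneous structure in a finite relational language has only finitely many reducts. The reducts are known for the order of the rationals~\cite{Cameron}, the random graph~\cite{Thomas}, the random ordered graph~\cite{BPP}, the random permutation~\cite{LP}, the generic digraph~\cite{Agarwal} and the Henson digraphs~\cite{AK}, among others. For $\P$, Kompatscher and Van Pham~\cite{KP} extended the analysis of~\cite{PPPPS} to endomorphism monoids. Constants make such classifications much harder. One constant raises the number of reducts of the rationals from 5 to 116~\cite{JZ}. The Henson graphs with one constant were treated in~\cite{Pongracz}, while it is reported in~\cite{PPPPS} that an attempt on the random graph with one constant was abandoned after 300 reducts had been found. The conjecture has also been proved for several general classes: for structures of slow orbit growth~\cite{BB,Bodor1,Bodor2}, including the rationals with any number of constants, and for primitive NIP structures of rank one~\cite{Simon}. These classes contain neither $\P$ nor the random graph. To our knowledge, finiteness was not known for either of the two even with a single constant. We prove it for both, with any number of constants.

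As usual, we work with groups. The reducts of an $\omega$-categorical structure $M$ correspond bijectively to the closed permutation groups containing $\Aut(M)$; see~\cite{Hodges}. Our starting point is the method of canonical functions~\cite{BPT}, in the fixed point form given to it in~\cite{BP}. The idea of using a non-injective behaviour to alter one edge at a time goes back to~\cite{Thomas} and is also central in~\cite{PPPPS}. The difficulty in proving finiteness with this method is that a canonical function may depend on arbitrarily many parameters. We get around this by surrounding a finite set with a context which sees all points of an orbit alike. On the context, a permutation has one of finitely many behaviours, however large the set is. After undoing this behaviour, it only remains to compare pairs of points.

We do not settle Thomas' conjecture. Our reduction to pairs needs a binary language and closure under substitution, and the criterion it produces (Proposition~\ref{prop:criterion}) has to be checked separately for each class of structures. We have not been able to check it, for instance, for the free superposition of $\P$ and the random graph.

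\section{The reducts of the random ordered poset}

\subsection{The group formulation}

Write $x\perp y$ if $x$ and $y$ are incomparable. There are two natural operations on ordered posets. The \emph{reversal} turns both orders upside down. For a \emph{rotation}, split the domain into sets $L$ and $U$ with $L\prec U$, and keep both orders inside $L$ and inside $U$. Then put $U\prec L$, and for $l\in L$, $u\in U$ let $u<l$ hold if and only if $l\perp u$ held before. On the partial order this is the turn of~\cite{PPPPS} around the filter $U$, and on the linear order it is a cyclic shift. The result is an ordered poset, and a second rotation at the same split restores the original one.

Let $K_1=\Aut(\P^+)$. Let $K_2$, $K_3$ and $K_4$ consist of the permutations of $P$ which, on every finite subset, change the structure by a finite sequence of reversals, of rotations, and of operations of both kinds, respectively. These are closed groups.

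\begin{theorem}\label{thm:groups}
There are exactly thirteen closed permutation groups on $P$ which contain $\Aut(\P^+)$, namely
\begin{enumerate}
\item $K_1$, $K_2$, $K_3$ and $K_4$;
\item the four closed groups other than $\Sym(P)$ which contain $\Aut(P;\leq)$;
\item the four closed groups other than $\Sym(P)$ which contain $\Aut(P;\prec)$;
\item $\Sym(P)$.
\end{enumerate}
\end{theorem}

The groups in (2) and (3) are those found in~\cite{PPPPS} and~\cite{Cameron}, and we use these two classifications in the proof.

\subsection{The reduct formulation}

Let $\Cycl(x,y,z)$ hold if some cyclic shift $(u,v,w)$ of $(x,y,z)$ satisfies $u<v<w$, or satisfies $u<v$, $u\perp w$ and $v\perp w$. Let $\Par(x,y,z)$ hold if $x,y,z$ are distinct and contain an odd number of incomparable pairs. Let $\Betw$, $\Circ$ and $\Sep$ be the betweenness relation, the circular order and the separation relation of $\prec$. Put
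\[
(R_1,\dots,R_5)=(\leq,\perp,\Cycl,\Par,=),\qquad (Q_1,\dots,Q_5)=(\prec,\Betw,\Circ,\Sep,=).
\]
By~\cite{PPPPS}, the structures $(P;R_i)$ are the five reducts of $\P$. Moreover, $\Aut(P;\perp)$ consists of the automorphisms and antiautomorphisms of $\P$, turns preserve $\Cycl$, and $\Par$ is definable from each of $R_1,\dots,R_4$. By~\cite{Cameron}, the structures $(P;Q_j)$ are the five reducts of $(P;\prec)$, and $\Sep$ is definable from each of $Q_1,\dots,Q_4$.

\begin{theorem}\label{thm:reducts}
Every reduct of $\P^+$ is first-order interdefinable with exactly one of the structures $(P;R_i,Q_j)$, where $i=j$ or $5\in\{i,j\}$. For $i\leq 4$ we have $\Aut(P;R_i,Q_i)=K_i$.
\end{theorem}

\subsection{Constants and predicates}

For $m\geq1$, let $\P^+_m$ be the Fra\"{\i}ss\'e limit of the finite ordered posets with a partition into $m$ named parts. We regard constants as one-element unary relations.

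Call a countable homogeneous structure in a finite relational language of arity at most two \emph{unconstrained} if it has the following property. Prescribe an orbit for each of $x_1,\dots,x_n$, and for all $i<j$ an orbit of pairs of distinct elements for $(x_i,x_j)$ which is compatible with those for $x_i$ and $x_j$. Then some tuple meets all these prescriptions. Examples are the random graph, the random tournament, the generic digraph, and the random edge-coloured complete graphs. An expansion of an unconstrained structure by finitely many constants is again unconstrained.

\begin{theorem}\label{thm:finite}
The following structures have only finitely many reducts:
\begin{enumerate}
\item[(a)] every expansion of $\P^+_m$ by finitely many constants, for every $m\geq 1$;
\item[(b)] every unconstrained structure, and in particular the random graph with finitely many constants.
\end{enumerate}
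\end{theorem}

The conclusion passes to reducts of these structures. Thus it holds for the random partial order with finitely many constants.

\section{Diagrams and the extension property}

From now on $M$ is a structure as in Theorem~\ref{thm:finite}. We speak of the \emph{poset case} (a) and the \emph{unconstrained case} (b). We write $G=\Aut(M)$, and $H$ denotes a closed group containing $G$.

The orbits of $G$ are called \emph{sorts}. Each sort is either infinite or a singleton, and the elements of the singletons are the \emph{constants}. The orbits of $G$ on pairs of distinct elements are called \emph{colours}. Each colour goes from one sort to another, possibly the same. An \emph{assignment} on a countable set $I$ gives a sort to each point and a compatible colour to each ordered pair of distinct points, opposite pairs receiving converse colours. It is a \emph{diagram} if each of its finite parts is induced by an injection into $M$. The diagrams on $I$ form a compact space.

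In the unconstrained case every assignment is a diagram. In the poset case, a colour is determined by its two sorts and its \emph{position}
\[
\pos(x,y)=\begin{cases}0& x<y,\\ 1& x\perp y,\ x\prec y,\\ 2& x\perp y,\ y\prec x,\\ 3& y<x.\end{cases}
\]
An assignment is then a diagram if and only if its positions define an ordered poset. Indeed, the sorts say how to add the missing constants, and this creates no violation of transitivity because every colour used occurs in $M$. In every ordered poset,
\begin{equation}\label{eq:mono}
x<x'\ \Rightarrow\ \pos(x,y)\leq\pos(x',y),\qquad y<y'\ \Rightarrow\ \pos(x,y)\geq\pos(x,y').
\end{equation}
In both cases we have the following two properties.
\begin{itemize}
\item[(T)] An assignment is a diagram if its parts with at most three points are diagrams.
\item[(S)] A point $x$ of infinite sort $p$ in a diagram can be replaced by any diagram whose points all have sort $p$, the new points getting the colours of $x$ to all other points. The result of this \emph{substitution} is a diagram.
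\end{itemize}

For diagrams $S,S'$ on $I$, write $S\sim_H S'$, or just $S\sim S'$, if for each finite $F\subseteq I$ some element of $H$ sends a realization of $S|F$ to a realization of $S'|F$. This equivalence relation determines $H$, and it is preserved by restricting and by renaming points. By compactness it has the \emph{extension property}: if $S\sim S'$ and $S_1$ extends $S$, then $S_1\sim S_1'$ for some $S_1'$ extending $S'$. Conversely, consider an equivalence relation between finite diagrams on the same set which is preserved by restricting and renaming and has the extension property. By back-and-forth, it is $\sim_H$ for some closed $H\supseteq G$.

\begin{definition}
Let $c,c'$ be colours from $p$ to $q$, where $p,q$ are infinite sorts. The change between $c$ and $c'$ is \emph{free} if any two diagrams which differ only in one pair of points, coloured $c$ in one and $c'$ in the other, are equivalent.
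\end{definition}

\begin{lemma}\label{lem:grid}
Let $c,c'$ be as above. Suppose that for every $n$ there are diagrams $S\sim S'$ on $\{x_1,\dots,x_n,y_1,\dots,y_n\}$ with the following properties.
\begin{enumerate}
\item In $S$, the $x_i$ have sort $p$ and the $y_j$ have sort $q$. In the poset case, moreover, every $(x_i,y_j)$ has colour $c$ or $c'$ in $S$.
\item For all $i<j$, the set $\{x_i,x_j\}\times\{y_i,y_j\}$ contains two pairs which have the colours $c$ and $c'$ in $S$, and have equal colours in $S'$.
\end{enumerate}
Then the change between $c$ and $c'$ is free.
\end{lemma}

\begin{proof}
Let $B,B'$ be finite diagrams on $C\cup\{x,y\}$ which differ only in that $(x,y)$ has colour $c$ in $B$ and $c'$ in $B'$. Add $C$ to $S$, relating it to each $x_i$ as to $x$ and to each $y_j$ as to $y$. By (T) and (S) this gives a diagram $S_1$. Let $S_1'\sim S_1$ extend $S'$. If $n$ is large in terms of $|C|$, there are $i<j$ such that in $S_1'$ the points $x_i,x_j$ have the same sort and the same colours to $C$, and so do $y_i,y_j$. Together with $C$, the two pairs given by (2) induce $B$ and $B'$ in $S_1$, and they induce one and the same diagram in $S_1'$. Hence $B\sim B'$.
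\end{proof}

In the poset case, the \emph{order step from $p$ to $q$} is the change between the colours from $p$ to $q$ of positions $0$ and $1$, provided that both exist. Thus the change between positions $2$ and $3$ is the order step from $q$ to $p$. The \emph{linear step} between $p$ and $q$ is the change between positions $1$ and $2$.

\begin{lemma}\label{lem:path}
In the poset case, let $A,B$ be finite diagrams on $I$ with the same sorts. Then $A$ can be transformed into $B$ through diagrams, by steps which affect one pair at a time, so that every pair stays between its positions in $A$ and in $B$. In particular, the positions of the colours from $p$ to $q$ form an interval.
\end{lemma}

\begin{proof}
Add the missing constants. Pairs involving a constant have the same position in $A$ and $B$, and will not be changed. Among the relations $x<y$ which hold in $A$ but not in $B$, take one with the fewest points between $x$ and $y$. If $x<w<y$ in $A$, then one of $x<w$, $w<y$ would fail in $B$, contradicting minimality. So $y$ covers $x$, and we may delete this relation. Repeating this, and doing the same in $B$, we reach two linear extensions of the same partial order. They are connected by transpositions of adjacent points on whose order they disagree.
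\end{proof}

We shall apply Lemma~\ref{lem:grid} mostly to two diagrams. In a \emph{matching}, all $x_i$ precede all $y_j$ in $\prec$, and the only comparabilities are $x_i<y_i$. A \emph{ladder} is an antichain with $x_1\prec y_1\prec x_2\prec y_2\prec\cdots$. If arbitrarily large matchings (ladders) are equivalent to diagrams in which all $(x_i,y_j)$ have one colour, then the order step (linear step) is free. We also note:
\begin{itemize}
\item[(C)] No linear order has $x\prec y$ for both of $(x_i,y_i),(x_j,y_j)$ and $y\prec x$ for both of $(x_i,y_j),(x_j,y_i)$, or vice versa, since this would give a cycle.
\end{itemize}

\section{Ramsey theory: fixing a context}

\subsection{The context}

A topological group is \emph{extremely amenable} if all its continuous actions on non-empty compact Hausdorff spaces have a fixed point. A product of two such groups is clearly again extremely amenable. We use the following known results.

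\begin{fact}\label{fact:ramsey}
\begin{enumerate}
\item The automorphism group of a countable homogeneous linearly ordered structure whose age is a Ramsey class is extremely amenable~\cite{KPT}, and so are its stabilizers of finite tuples~\cite{BPT}.
\item The finite ordered posets form a Ramsey class; see~\cite{Sokic}.
\item For an unconstrained structure, the finite diagrams without constants, equipped with arbitrary linear orders, form a Ramsey class~\cite{AH,NR}.
\end{enumerate}
\end{fact}

Item (2) extends to ordered posets with $m$ named parts: take a Ramsey witness for the underlying ordered posets, and replace each of its points by a chain with one point in each part. So in the poset case, $G$ and its stabilizers of finite tuples are extremely amenable.

Choose a point $a_p$ in each infinite sort $p$, and let $\bar a$ be the tuple of these points. The \emph{label} $t$ of an element $z$ outside $\bar a$ consists of its sort and of the colours $t_p$ of the pairs $(a_p,z)$. The label is \emph{uniform} if for every colour $c$ from an infinite sort $p$ to an infinite sort $q$, there is a diagram on $\{x,y,z\}$ in which $(x,y),(x,z),(y,z)$ have the colours $c,t_p,t_q$.

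\begin{definition}
The \emph{context} $Z$ is the set of elements with a uniform label, together with the diagram induced by $M$. For a finite diagram $A$ on $I$ without constants, $Z[A]$ is the diagram on $Z\sqcup I$ which extends $Z$ and $A$, and in which a point of $I$ of sort $p$ has the colour $t_p$ to every $z\in Z$ of label $t$. We define $Y[A]$ in the same way for $Y\subseteq Z$.
\end{definition}

By (T), $Z[A]$ is indeed a diagram. Note that $Z$ contains all constants.

There is an extremely amenable group $\Lambda$ which acts on $Z$ preserving colours, whose orbits are the label classes, and which has finitely many orbits on pairs. In the poset case, let $\Lambda$ be the stabilizer of $\bar a$ in $G$. In the unconstrained case, put a generic linear order on the non-constant elements of the unconstrained structure $(M,\bar a)$, and let $\Lambda$ be the automorphism group of the result. Neither $Z$ nor $\Lambda$ depends on $H$.

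\begin{lemma}\label{lem:section}
Let $p$ be an infinite sort. For each colour $c$ starting in $p$ one can choose a uniform label $t(c)$ with $t(c)_p=c$, so that the set $Z_p$ of elements with these labels has the following property. Every finite diagram on $C\cup\{x\}$, where $x$ has sort $p$, embeds into $Z_p[x]$ over $x$.
\end{lemma}

\begin{proof}
In the unconstrained case any choice works. In the poset case, let $N=M\setminus\{a_p\}$, and let $W$ be a disjoint copy of the set of non-constant elements of $M$. Consider the diagrams on $N\sqcup W$ which induce the given diagrams on $N$ and $W$, and in which each point of $W$ of sort $p$ has the same colours to $N$ as $a_p$. They form a compact set. It is non-empty by (S), strong amalgamation of finite ordered posets, and compactness. The group $G_{a_p}\times G$ acts on this set, so there is a fixed point. In it, the colour of $(w,z)\in W\times N$ depends only on the sort of $w$ and on the colour $c$ of $(a_p,z)$. These colours define a label $t(c)$, which is uniform because $W$ realizes all colours between infinite sorts. Finally, $C\cup\{x\}$ embeds into $N\cup\{a_p\}$ with $x\mapsto a_p$. The image of $C$, together with the copy of $\bar a$ in $W$, embeds into $M$ over $\bar a$, and this sends $C$ into $Z_p$.
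\end{proof}

Let $Y\subseteq Z$ be a union of label classes and let $I$ be finite. We let $\Lambda$ act trivially on $I$, and call a diagram on $Y\sqcup I$ \emph{invariant} if $\Lambda$ fixes it. For example, $Y[A]$ is invariant. For given $Y$ and $I$ there are only finitely many invariant diagrams.

\begin{lemma}\label{lem:fixed}
Let $S$ be an invariant diagram on $Y\sqcup I$, let $J\subseteq Y\sqcup I$ be $\Lambda$-invariant, and let $T\sim S|J$ be an invariant diagram on $J$. Then $T$ extends to an invariant diagram equivalent to $S$.
\end{lemma}

\begin{proof}
The extensions of $T$ which are equivalent to $S$ form a non-empty compact set, on which $\Lambda$ acts continuously. Take a fixed point.
\end{proof}

\subsection{Rules at a single point}

Let $p,p'$ be infinite sorts. A \emph{rule} from $p$ to $p'$ is a map $\rho$ from the colours starting in $p$ to the colours starting in $p'$ which preserves the sort in which a colour ends. To \emph{apply} it at a point $x$ of sort $p$, we give $x$ the sort $p'$ and replace the colour $c$ of each pair $(x,y)$ by $\rho(c)$. The rule is \emph{valid} if this always turns a diagram into an equivalent diagram. Valid rules can be composed. By Lemma~\ref{lem:section}, a rule is valid as soon as its application at $x$ turns $Z_p[x]$ into an equivalent diagram.

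An infinite sort $p$ is \emph{terminal} if, whenever there is a valid rule from $p$ to $p'$, there is also one from $p'$ to $p$. From every infinite sort there is a valid rule to a terminal sort.

\begin{definition}
Let $A$ be a finite diagram on $I$ whose sorts are terminal. Let $Y=Z$, or let $Y=Z_p$ if all points of $A$ have sort $p$. A \emph{lift} of $A$ over $Y$ is an invariant diagram $S$ on $Y\sqcup I$ which induces the given diagram on $Y$, and which is equivalent to $Y[A]$ on $Y\cup\{i\}$ for every $i\in I$.

If $i$ has sort $p$ in $A$, then the colours from $i$ to $Z_p$ in $S$ define a valid rule $\rho_i$ starting in $p$. (The sort of $i$ in $S$ is infinite, since $Z_p$ contains the constants.) The lift is \emph{normal} if each $\rho_i$ is an idempotent rule from its sort to itself.

We write $A\tame A'$ if there is a normal lift $S$ of $A$ over $Z$ with $S\sim Z[A]$ and $S|I=A'$.
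\end{definition}

If $A\tame A'$, then $A\sim A'$, the two diagrams have the same sorts, and $A|J\tame A'|J$ for all $J\subseteq I$.

\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item Every lift can be made normal by applying valid rules at those points $i$ for which $\rho_i$ is not yet idempotent.
\item If $A\tame A'$ and $A_1$ is a finite extension of $A$ with terminal sorts, then $A_1\tame A_1'$ for some extension $A_1'$ of $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\rho_i$ go from $p$ to $p'$. As $p$ is terminal, there is a valid rule $\tau$ from $p'$ to $p$. Some power $(\tau\rho_i)^k$ with $k\geq1$ is idempotent. Applying $(\tau\rho_i)^{k-1}\tau$ at $i$ replaces $\rho_i$ by this power and leaves the other $\rho_j$ unchanged.

(2) By Lemma~\ref{lem:fixed}, a lift witnessing $A\tame A'$ extends to a lift of $A_1$ which is equivalent to $Z[A_1]$. Now use (1), which only changes pairs containing a new point.
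\end{proof}

\subsection{A criterion for finiteness}

\begin{proposition}\label{prop:criterion}
Suppose that every closed $H\supseteq G$ has the following property.
\begin{itemize}
\item[$(*)$] Let $A,A'$ be finite diagrams on $I$ with the same terminal sorts, such that $A|J\tame A'|J$ for all two-element $J\subseteq I$. Then $A$ can be transformed into $A'$ through diagrams by free changes.
\end{itemize}
Then there are only finitely many closed groups containing $G$.
\end{proposition}

\begin{proof}
Let the \emph{signature} of $H$ consist of its free changes and of the restriction of $\sim_H$ to the invariant diagrams on $Z\sqcup J$, for $J\subseteq\{1,2\}$. There are finitely many signatures. Let $H$ and $H'$ have the same signature. Then they have the same valid rules, and hence the same terminal sorts. We show that $B\sim_H B'$ implies $B\sim_{H'}B'$ for finite diagrams. By symmetry this gives $H=H'$.

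By the extension property, we may assume that $B$ contains all constants. After applying valid rules, we may also assume that its other points have terminal sorts. Let $A$ be the diagram on the set $I$ of these other points, so that $B$ is a part of $Z[A]$. By Lemma~\ref{lem:fixed}, $B'$ extends to an invariant diagram $S\sim_H Z[A]$.

Now $S|Z\sim_H Z$, so $S|Z\sim_{H'}Z$. By Lemma~\ref{lem:fixed} for $H'$, there is an invariant diagram $S_1\sim_{H'}S$ which induces the given diagram on $Z$. Let $J\subseteq I$ have at most two elements. On $Z\cup J$, the diagrams $S_1$ and $S$ are $H'$-equivalent, hence $H$-equivalent, and so
\[
S_1|(Z\cup J)\sim_H Z[A|J].
\]
In particular, $S_1$ is a lift of $A$ for the group $H$. Use Lemma~\ref{lem:normal}(1) to turn it into a normal lift $S_2$. Then $S_2$ is equivalent to $S_1$ for both groups.

Put $A'=S_2|I$. For the group $H$, we have $A|J\tame A'|J$ for all two-element $J$. By $(*)$, $A$ is transformed into $A'$ by changes which are free for $H$, and hence for $H'$. They can be carried out in the presence of the constants. So $B$ is $H'$-equivalent to the restriction of $S_2$ to $I$ and the constants. Since $S_2\sim_{H'}S$, this restriction is $H'$-equivalent to $B'$.
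\end{proof}

\section{Applying the criterion}

\subsection{Unconstrained structures}

Let $M$ be unconstrained. Write $c\approx c'$ if $c=c'$ or the change between $c$ and $c'$ is free. Since all assignments are diagrams, $\approx$ is an equivalence relation. For the same reason, two diagrams with the same sorts whose colours are pairwise $\approx$-related are equivalent, and if they are finite they are connected by free changes. So Theorem~\ref{thm:finite}(b) follows from Proposition~\ref{prop:criterion} and the next lemma.

\begin{lemma}
Let $A\tame A'$ be diagrams on $\{x,y\}$, in which $(x,y)$ has the colours $c$ and $c'$. Then $c\approx c'$.
\end{lemma}

\begin{proof}
Let $S$ be a normal lift witnessing $A\tame A'$, and let $x,y$ have the sorts $p,q$. For the label $t$ of a non-constant element of $Z$, let $\sigma(t)$ be the colour in $S$ from $x$ to the elements of label $t$. We first show that $\sigma(t)\approx t_p$.

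Suppose that $t_p=t'_p$. Take points $x_i$ of sort $p$ and points $y_j$ such that all $(x_i,y_j)$ have the colour $t_p$. For each $i$ in turn, embed the points other than $x_i$ into $Z$, respecting their current colours to $x_i$, so that $y_i$ gets the label $t'$ and the other $y_j$ get the label $t$. Then use the equivalence of $Z[x]$ and $S|(Z\cup\{x\})$ to recolour the pairs at $x_i$. In the end, $(x_i,y_j)$ has the colour $\sigma(t')$ if $i=j$, and $\sigma(t)$ otherwise. By Lemma~\ref{lem:grid}, $\sigma(t)\approx\sigma(t')$. Taking for $t'$ the label chosen for $t_p$ in Lemma~\ref{lem:section}, we get $\sigma(t)\approx\rho_x(t_p)$. Furthermore, $\rho_x(d)\approx d$ for every colour $d$ from $p$ to an infinite sort. Indeed, $\rho_x$ is idempotent, so two diagrams which differ by this change become equal when $\rho_x$ is applied. Hence $\sigma(t)\approx t_p$.

The same holds for $y$. Therefore $S\sim Z[A']$, and so $Z[A]\sim Z[A']$.

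Now take $n$ copies $(x_i,y_i)$ of $A$. If $p\neq q$, give all $(x_i,y_j)$ the colour $c$ and colour the remaining pairs arbitrarily. If $p=q$, then for $i<j$ give all four pairs from $\{x_i,y_i\}$ to $\{x_j,y_j\}$ the colour $c$. In both cases the whole diagram embeds into $Z[A]$ over $(x_i,y_i)$, for each $i$. So we can change the colours of the pairs $(x_i,y_i)$ to $c'$, one after the other, and stay in the same equivalence class. The pairs $(x_i,y_j)$ with $i<j$ keep the colour $c$, and Lemma~\ref{lem:grid} gives $c\approx c'$.
\end{proof}

\subsection{Moves within one sort}

For the rest of the paper we are in the poset case. Fix a terminal sort $p$. By (S), the finite diagrams of sort $p$ are just the finite ordered posets. For two of them on the same set, write $A\equiv A'$ if $Z_p[A]\sim Z_p[A']$.

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item If $S$ is a normal lift of $A$ over $Z_p$ and $S\sim Z_p[A]$, then $A\equiv S|I$. In particular, if $B\tame B'$, then the parts of sort $p$ of $B$ and $B'$ are $\equiv$-equivalent.
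\item The relation $\equiv$ has the extension property. Hence it is the equivalence relation of a closed group $\Gamma\supseteq\Aut(\P^+)$ on $P$.
\item If $A\equiv A'$, then substituting $A$ and $A'$ for the same point of a finite ordered poset gives $\equiv$-equivalent results.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $\rho_i$ at $i$, for all $i\in I$ in some fixed order, once to $S$ and once to $Z_p[S|I]$. Inside $I$, both diagrams undergo the same changes. Since $\rho_i$ is idempotent, the colour from $i$ to an element of $Z_p$ of label $t$ ends up as $\rho_i(t_p)$ in both. So the results are equal, and $S\sim Z_p[S|I]$.

(2) Let $A\equiv A'$, and let $A_1$ extend $A$. By Lemmas~\ref{lem:fixed} and~\ref{lem:normal}(1), $Z_p[A']$ extends to a normal lift of $A_1$ which is equivalent to $Z_p[A_1]$. Now use (1).

(3) Let $B$ be the result of substituting $A$. In $Z_p[B]$, each point outside $A$ has the same colour to all points of $A$. By Lemma~\ref{lem:section}, any finite set of such points embeds into $Z_p$ with these colours. So the claim follows from $Z_p[A]\sim Z_p[A']$.
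\end{proof}

For positions $c,c'$, write $c\equiv c'$ if the corresponding two-point diagrams are $\equiv$-equivalent. For a finite ordered poset $A$, let $c*A$ be $A$ with a new point $x$ such that $\pos(x,y)=c$ for all $y\in A$. The next proof is a variant of the familiar argument for indivisibility by lexicographic products.

\begin{lemma}\label{lem:block}
If $c\equiv c'$, then $c*A\equiv c'*A$ for every finite ordered poset $A$.
\end{lemma}

\begin{proof}
We work in $\P^+$ with the stabilizer $\Gamma_x$ of a point $x$, and put $X_d=\{y:\pos(x,y)=d\}$. Let $B$ be a finite ordered poset such that every colouring of its points with four colours has a monochromatic copy of $A$. Take a copy $\{v_1,\dots,v_k\}$ of $B$ in $X_c$.

For $i=1,\dots,k$ in turn, choose $g_i\in\Gamma_x$ with $g_i(v_i)\in X_{c'}$, and let $F_i$ consist of $x$, the $v_j$ with $j\neq i$, and the sets $L_1,\dots,L_{i-1}$ chosen so far. By (S), there is a copy $L_i'$ of $B$ whose points all relate to $g_i[F_i]$ as $g_i(v_i)$ does. Put $L_i=g_i^{-1}[L_i']$. Every point of $L_i$ can be sent to $v_i$ by an element of $\Gamma$ which fixes $F_i$ pointwise. Doing this for $i=k,\dots,1$ shows that every tuple in $L_1\times\dots\times L_k$ lies in the $\Gamma_x$-orbit of $(v_1,\dots,v_k)$.

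For each $i$ there are a position $d_i$ and a copy of $A$ in $L_i'\subseteq X_{c'}$ which $g_i^{-1}$ sends into $X_{d_i}$. Choose a copy of $A$ in $\{v_1,\dots,v_k\}$ on whose indices $d_i$ has a constant value $d$, and replace each of its points $v_i$ by a point of $L_i\cap X_d$. We obtain $c*A\equiv d*A_1$ for some $A_1$. From a single $L_i$ with $d_i=d$ we obtain $c'*A\equiv d*A_2$ for some $A_2$. Then $A_1\equiv A\equiv A_2$, so $d*A_1\equiv d*A_2$ by Lemma~\ref{lem:stable}(3).
\end{proof}

Call $p$ \emph{soft} if for every $n$ some $n$-element antichain is $\equiv$-equivalent to a chain.

\begin{lemma}\label{lem:onesort}
\begin{enumerate}
\item If $p$ is not soft, then $\equiv$ preserves $<$.
\item If $p$ is soft, then every order step from or to $p$ is free.
\item If $\equiv$ does not preserve $\prec$, then the linear step between $p$ and $p$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
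(1) Suppose that $c\equiv c'$, where $c\in\{1,2\}$ and $c'\in\{0,3\}$. By induction, using Lemmas~\ref{lem:stable}(3) and~\ref{lem:block}, the antichain $c*(c*\cdots)$ is $\equiv$-equivalent to the chain $c'*(c'*\cdots)$ of the same size. So $p$ is soft. Thus if $p$ is not soft, $\Gamma$ preserves $\perp$, and by~\cite{PPPPS} each of its elements preserves or reverses $<$. If one reverses it, then $0\equiv3$. By Lemma~\ref{lem:stable}(3), some element of $\Gamma$ then turns a chain $z<x<y$ into $z<y<x$, which is impossible.

(2) We treat the order step from a sort $q$ to $p$; the other direction is dual. Take an antichain $Y$ of sort $p$ with $4n$ points which is $\equiv$-equivalent to a chain. Cut this chain into four consecutive blocks $\{y^b_1,\dots,y^b_n\}$, $1\leq b\leq 4$. To the antichain add points $x_1,\dots,x_n$ of sort $q$ which precede $Y$ in $\prec$, the only comparabilities being $x_i<y_i^b$ for all $b$. Extend the equivalence to these points. By~\eqref{eq:mono}, the position of $x_i$ changes at most three times along the chain, so the colour from $x_i$ is constant on some block. A fixed proportion of the indices $i$ give the same block $b$ and the same colour. For these indices, the matching formed by the $x_i$ and $y^b_i$ is equivalent to a diagram with a single colour between its sides. Apply Lemma~\ref{lem:grid}.

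(3) We have $c\equiv c'$ for some $c\leq1$ and $c'\geq2$. If $(c,c')\neq(1,2)$, then $p$ is soft by (1), so $0\equiv1$ and $2\equiv3$ by (2). In any case $1\equiv2$. By Lemma~\ref{lem:stable}(3) we may therefore transpose each pair $x_i,y_i$ in a ladder. For $i<j$, the pairs $(x_i,y_i)$ and $(x_j,y_i)$ have the positions $1$ and $2$ before this, and both have position $2$ afterwards. Apply Lemma~\ref{lem:grid}.
\end{proof}

\subsection{Moves between two sorts}

In the next two lemmas, $A\tame A'$ are diagrams on $\{x,y\}$, where $x$ has sort $p$ and $y$ has sort $q$. By Lemma~\ref{lem:path}, all positions between those of $(x,y)$ in $A$ and in $A'$ occur from $p$ to $q$. We extend $A$ by points $x_i$ of sort $p$ and $y_j$ of sort $q$. The \emph{image} of such an extension is a diagram given by Lemma~\ref{lem:normal}(2).

\begin{lemma}\label{lem:order}
If $x<y$ holds in exactly one of $A$ and $A'$, then the order step from $p$ to $q$ is free.
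\end{lemma}

\begin{proof}
By Lemma~\ref{lem:onesort}(2) we may assume that neither sort is soft. Then $\tame$ preserves $<$ inside $p$ and inside $q$, by Lemmas~\ref{lem:stable}(1) and~\ref{lem:onesort}(1).

Suppose first that $x<y$ holds in $A'$ only. Add a matching to $A$ such that the $x_i$ precede $x$ and $y$ in $\prec$, and the $y_j$ follow them. Add the relations $x_i<x$ and $y<y_j$, and no others. The result has no chain of three points, so it is a diagram. In its image we have $x_i<x<y<y_j$ for all $i,j$. Apply Lemma~\ref{lem:grid}.

Suppose now that $x<y$ holds in $A$ only. Add a matching all of whose points lie above $x$ and below $y$ in the partial order. In the image we still have $x<x_i$ and $y_j<y$, so no $x_i$ is below any $y_j$. If some $y_j<x_i$ in the image, then the order step from $q$ to $p$ is free by the first case, and by Lemma~\ref{lem:path} we can delete all such relations from the image of the matching. So the matching is equivalent to a diagram with the same sorts in which all $(x_i,y_j)$ have position $1$ or $2$. By (C), condition (2) of Lemma~\ref{lem:grid} holds.
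\end{proof}

\begin{lemma}\label{lem:linear}
If $x\prec y$ holds in exactly one of $A$ and $A'$, then the linear step between $p$ and $q$ is free.
\end{lemma}

\begin{proof}
It suffices to find arbitrarily large ladders $B$ with $B\tame B'$, where in $B'$ all $x_i$ precede all $y_j$ or all $y_j$ precede all $x_i$. Indeed, $B$ is an antichain, so by Lemma~\ref{lem:order} every comparability in $B'$ belongs to a free order step. By Lemma~\ref{lem:path} we may delete all of them, and then Lemma~\ref{lem:grid} applies.

Suppose first that $\tame$ preserves $\prec$ inside $p$ and inside $q$. By symmetry, let $x\prec y$ in $A$. Add a ladder which lies between $x$ and $y$ in $\prec$, and whose points are incomparable with $x$ and $y$. In the image, $y_j\prec y\prec x\prec x_i$ for all $i,j$, as required.

Otherwise, by Lemmas~\ref{lem:stable}(1) and~\ref{lem:onesort}(3) and by symmetry, we may assume that the linear step between $q$ and $q$ is free. Take an antichain
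\[
x_1\prec y_1\prec y_1'\prec x_2\prec y_2\prec y_2'\prec\cdots,
\]
where the $y'_j$ also have sort $q$. Let $C$ be its part on the $y_j$ and $y'_j$, and let $C'$ be an antichain on the same points in which all $y_j$ precede all $y'_j$. By Lemma~\ref{lem:path}, applied to finite parts, $Z[C]\sim Z[C']$. Hence $C\tame C'$. Extend this to the $x_i$ by Lemma~\ref{lem:normal}(2). In the image, each $x_i$ follows all $y_j$ or precedes all $y'_j$. The same alternative holds for at least half of the indices, and these indices give the required ladder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(a)]
Let $A,A'$ be as in $(*)$. By Lemmas~\ref{lem:order} and~\ref{lem:linear}, for each pair of points all steps between its positions in $A$ and in $A'$ are free. So $(*)$ holds by Lemma~\ref{lem:path}, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\subsection{The thirteen groups}

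Now let $M=\P^+$. There is one sort, and it is terminal. Colours are positions, and there is one order step and one linear step. The context is $Z=P\setminus\{a\}$ for a point $a$. It has four label classes $L,L',U',U$, which consist of the $z$ with $\pos(z,a)=0,1,2,3$, respectively. The positions which occur between different classes are as follows.
\[
\begin{array}{c|c|c}
(L,L'),\ (U',U)&(L,U'),\ (L',U'),\ (L',U)&(L,U)\\ \hline
0,1,2&0,1&0
\end{array}
\]

\begin{lemma}\label{lem:pinned}
Suppose that neither step is free. If $S\sim Z[A]$ is an invariant diagram on $Z\sqcup I$ which induces the given diagram on $Z$, then $S|I=A$.
\end{lemma}

\begin{proof}
For positions $i<j$ there is a diagram with $y<y'$, $\pos(x,y)=j$ and $\pos(x,y')=i$. By~\eqref{eq:mono}, every valid rule $\rho$ therefore satisfies $\rho(i)\leq\rho(j)$. If $\rho(i)=\rho(i+1)$, then two diagrams which differ by this step become equal when $\rho$ is applied, so the step is free. Hence the identity is the only valid rule. So $S$ is a normal lift and $A\tame S|I$. By Lemmas~\ref{lem:order} and~\ref{lem:linear}, no pair changes its position.
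\end{proof}

\begin{lemma}\label{lem:behaviour}
Suppose that neither step is free, and let $T\sim Z$ be an invariant diagram on $Z$. Then $T$ is obtained from $Z$ by at most one rotation and at most one reversal. Each operation that is needed sends every finite diagram to an equivalent one.
\end{lemma}

\begin{proof}
For label classes $X,Y$, possibly equal, the position in $T$ of a pair in $X\times Y$ is a function $\beta=\beta_{XY}$ of its position in $Z$. If two consecutive positions occur in $X\times Y$, then by (T) so do the corresponding matchings or ladders of all sizes. By Lemma~\ref{lem:grid}, $\beta$ takes different values on them. If $0$ and $1$ occur, then (C) shows that $\{\beta(0),\beta(1)\}$ is $\{0,1\}$ or $\{2,3\}$.

Let $X=Y$, and consider a triple $x\prec y\prec z$ whose only comparability is $x<z$. Transitivity in $T$ excludes $(\beta(0),\beta(1))=(1,0)$ and $(2,3)$. So on each class, $T$ agrees with $Z$ or with its reversal.

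Let $(X,Y)$ be a pair of different classes other than $(L,U)$, as listed in the table. There are $x<x'$ in $X$ and $y\in Y$ with $\pos(x,y)=0$ and $\pos(x',y)=1$. By~\eqref{eq:mono}, $\beta(0)<\beta(1)$ if $T$ agrees with $Z$ on $X$, and $\beta(0)>\beta(1)$ if $T$ reverses $X$. The same holds for $Y$. Hence $T$ reverses all four classes or none. In the first case, reversal preserves the equivalence class of every finite diagram, since each label class contains all finite ordered posets. We then replace $T$ by its reversal. So assume that $T$ agrees with $Z$ on each class. For each of our five pairs, $(\beta(0),\beta(1))$ is then $(0,1)$ or $(2,3)$.

Let $(X,Y)$ be $(L,L')$ or $(U',U)$. As before, \eqref{eq:mono} gives $\beta(1)\leq\beta(2)$, and these values differ. So $\beta(0)=0$ and $\beta(1)=1$. Take incomparable $x,x'\in X$ and $y\in Y$ with $x'<y$ and $\pos(x,y)=2$. If $\beta(2)=3$, then $x'<y<x$ in $T$, a contradiction. Thus $T$ agrees with $Z$ on $L\cup L'$ and on $U'\cup U$.

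In the linear order of $T$, each of $L,L'$ lies entirely before or entirely after each of $U',U$. Since $L$ is interleaved with $L'$, and $U'$ with $U$, the same alternative holds for all four pairs. It remains to find the position in $T$ of $(l,u)\in L\times U$. Choose $z\in L'$ with $l<z<u$ in $Z$. If $L\cup L'$ comes first in $T$, then $l<z<u$ also in $T$, and $T=Z$. Otherwise $\beta$ adds $2$ to the positions of the three pairs in the middle column of the table. Then $l<z$ and $z\perp u$ in $T$, which excludes $u<l$. So $(l,u)$ has position $2$, and $T$ is the rotation of $Z$ at the split between $L\cup L'$ and $U'\cup U$. Every finite ordered poset with a split embeds into $L'\cup U'$ so that the splits correspond. Hence in this case every rotation sends finite diagrams to equivalent ones.
\end{proof}

\begin{proposition}\label{prop:list}
A closed group $H\supseteq\Aut(\P^+)$ contains $\Aut(P;\leq)$, or contains $\Aut(P;\prec)$, or is one of $K_1,\dots,K_4$.
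\end{proposition}

\begin{proof}
By Lemma~\ref{lem:path}, $H$ contains $\Aut(P;\leq)$ if the linear step is free, and it contains $\Aut(P;\prec)$ if the order step is free. Suppose that neither is free.

Reversals and rotations of a finite ordered poset can be restricted to any subset and extended to any larger ordered poset. So $\sim_{K_i}$ is, on finite diagrams, the equivalence relation generated by the operations which define $K_i$. Let $K$ be the group $K_i$ defined by those of the two operations which always preserve $\sim_H$-classes. Then $K\subseteq H$.

Let $A\sim_H A'$ be finite diagrams on $I$. By Lemma~\ref{lem:fixed}, $A'$ extends to an invariant diagram $S\sim_H Z[A]$. By Lemma~\ref{lem:behaviour}, $S|Z\sim_K Z$. By Lemma~\ref{lem:fixed} for $K$, there is an invariant diagram $S_1\sim_K S$ which induces the given diagram on $Z$. Since $S_1\sim_H Z[A]$, Lemma~\ref{lem:pinned} gives $S_1|I=A$. Hence $A\sim_K A'$, and $H=K$.
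\end{proof}

\subsection{Relational descriptions}

\begin{proof}[Proof of Theorems~\ref{thm:groups} and~\ref{thm:reducts}]
The group $\Aut(P;\leq)$ does not preserve $\Sep$, since it can reorder a four-element antichain arbitrarily. The group $\Aut(P;\prec)$ does not preserve $\Par$, since it can send a three-element chain to an antichain. So the two lists of five groups from~\cite{PPPPS} and~\cite{Cameron} have only $\Sym(P)$ in common. They give the nine reducts $(P;R_i,Q_j)$ with $5\in\{i,j\}$.

Let $i\leq4$. The operations defining $K_i$ preserve $R_i$ and $Q_i$, so $K_i\subseteq\Aut(P;R_i,Q_i)$. The latter group preserves both $\Par$ and $\Sep$. It is therefore not among the nine groups above, and by Proposition~\ref{prop:list} it is some $K_j$. Reversal preserves neither $\prec$ nor $\Circ$, and rotations preserve neither $\prec$ nor $\Betw$. Hence the groups $K_1,\dots,K_4$ are distinct, and $K_j$ preserves $Q_i$ only if $K_j\subseteq K_i$. It follows that $\Aut(P;R_i,Q_i)=K_i$. By Proposition~\ref{prop:list} there are no further groups, so there are thirteen in all.
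\end{proof}

\end{document}
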